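\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\revstack}{revstack}
\DeclareMathOperator{\rev}{rev}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\R}{\mathsf R}
\renewcommand{\L}{\mathsf L}
\newcommand{\W}{\mathsf W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Pop-Stack-Sorting and Fertility Monotonicity]{Anomalous Average Complexity of Pop-Stack-Sorting and Fertility Monotonicity for Revstack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal D_n^{\Pop}$ be the mean number of passes through a pop-stack that sort a permutation in $S_n$. Ungar showed that $n-1$ passes always suffice, and Defant conjectured that $\mathcal D_n^{\Pop}\sim n$. We prove that
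\[\limsup_{n\to\infty}\frac{\log(n-\mathcal D_n^{\Pop})}{\log n}\geq\frac23.\]
Thus, unlike bubble sort, pop-stack-sorting does not have a correction term of order $\sqrt n$. The savings come from long-lived boundaries between regions in which the descents have opposite parities. We also prove Defant's conjecture that the revstack map strictly increases the fertility of every nonidentity permutation. The proof is an explicit injection, which works for West's stack-sorting map as well.
\end{abstract}

\maketitle

\section{Introduction}

The study of sorting with stacks goes back to Knuth \cite{Knuth1}. Two deterministic versions of his machine have been especially popular. The first is West's \emph{stack-sorting map} $s$ \cite{West}, which fixes the empty permutation and satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry. The second is the \emph{pop-stack-sorting map} $\Pop$, which comes from a machine of Avis and Newborn \cite{Avis}. It cuts its input into maximal consecutive decreasing subsequences, called \emph{descending runs}, and reverses each one. For example, $\Pop(524631)=254136$.

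Both maps sort every permutation in $S_n$ within $n-1$ iterations; for $\Pop$, this is a theorem of Ungar \cite{Ungar}. Average behavior is harder to understand. Defant \cite{Defant} showed that the mean number of iterations of $s$ lies asymptotically between $0.624n$ and $0.873n$, and Zhang \cite{Zhang} has since proved that it is asymptotic to a constant multiple of $n$. Let $\mathcal D_n^{\Pop}$ be the corresponding mean for $\Pop$, whose study was proposed by Asinowski, Banderier, and Hackl \cite{Asinowski}. Defant \cite{Defant} conjectured that $\mathcal D_n^{\Pop}/n\to1$, and Lichev \cite{Lichev} proved that a random permutation needs at least $0.503n$ iterations with probability tending to $1$.

We approach $\mathcal D_n^{\Pop}$ from above and ask how much is saved over the worst case. The classical benchmark is bubble sort, which needs $n-\sqrt{\pi n/2}+O(1)$ passes on average \cite[Section 5.2.2]{Knuth3}. The square root arises because a random permutation typically has an entry within about $\sqrt n$ of the smallest value and within about $\sqrt n$ of the right end, and this entry travels one position per pass. One might expect the same of $\Pop$. Our first theorem shows that $\Pop$ saves a larger power of $n$.

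\begin{theorem}\label{Thm1}
Let $\varepsilon>0$. For every sufficiently large $N$, there is an integer $n\in[N,N^3]$ such that
\[\mathcal D_n^{\Pop}\leq n-n^{2/3-\varepsilon}.\]
\end{theorem}

Theorem \ref{Thm1} has two limitations. We obtain it for a sequence of values of $n$ rather than for all large $n$, and it does not decide whether $\mathcal D_n^{\Pop}/n\to1$.

Here is the idea of the proof. Where all descents occur in positions of one parity, $\Pop$ acts like odd-even transposition sort, and entries travel at speed $1$. Regions of opposite parity are separated by \emph{walls}, and an entry gains one position whenever it overtakes a wall. Walls move and annihilate in pairs. We show that if their density at time $t$ stayed below $t^{-1/3-\varepsilon}$, then the pattern of parities would freeze. This would leave too many walls, which is a contradiction.

Our second theorem concerns the \emph{fertility} $|s^{-1}(\sigma)|$ of a permutation $\sigma$. Defant \cite{Defant} proved that $|s^{-1}(\sigma)|<|s^{-1}(s(\sigma))|$ unless $\sigma$ is the identity, and he asked for an injective proof. He also conjectured the analogous inequality for the map $\revstack=s\circ\rev$ studied by Dukes \cite{Dukes}, where $\rev$ reverses a permutation. A single injection settles both problems.

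\begin{theorem}\label{Thm2}
Let $f$ be either $s$ or $\revstack$. For every $\sigma\in S_n$, there is an explicit injection from $f^{-1}(\sigma)$ to $f^{-1}(f(\sigma))$. It is surjective if and only if $\sigma=123\cdots n$.
\end{theorem}

\begin{remark}
Several of our tools have precedents. The fact that descending runs in the image of $\Pop$ have length at most $3$ appears in \cite{Defant,Lichev}. Lichev \cite{Lichev} compares $\Pop$ with a deterministic exclusion process, and Lemma \ref{LemZeroOne} is a version of that comparison. Our height function is modeled on the description of ballistic annihilation as surface growth \cite{Belitsky}. The proof of Theorem \ref{Thm2} uses the usual tree description of $s$ (see \cite[Chapter 8]{Bona}) and the \L ukasiewicz encoding of trees. \hspace*{\fill}$\lozenge$
\end{remark}

\section{Average Depth}

\subsection{Preliminary Results}

Let $\omega=(\omega_i)_{i\in\mathbb Z}$ be a sequence of independent random variables that are uniform on $(0,1)$. Almost surely, its entries are distinct and its monotone runs are finite, so we can define $\omega^t=\Pop^t(\omega)$. The \emph{cut} $z$ is the space between positions $z$ and $z+1$. Intervals are intervals of integers.

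At each time $t\geq1$, we will label every position with a letter $\R$, $\L$, or $\W$. The letters $\R$ and $\L$ are \emph{movers}, and the letters $\W$ are \emph{walls}. A labeling is \emph{admissible} if the movers alternate between $\R$ and $\L$, no two walls are adjacent, and every descent lies inside a factor $\R\L$ or $\R\W\L$. The \emph{tiles} of an admissible labeling are these factors together with the remaining single walls. Note that $\Pop$ acts on each tile separately.

For even $p$, let $v_p=(\L\R)^{p/2}$. For odd $p$, let $v_p$ be obtained by inserting $\W$ in the center of $(\L\R)^{(p-1)/2}$. Thus $v_1=\W$, $v_2=\L\R$, and $v_3=\L\W\R$. To \emph{clean} a labeling is to replace each maximal factor $\W^p$ with $v_p$. The labeling of $\omega^1$ is obtained by writing $v_p$ on each descending run of $\omega$ of length $p$ and then cleaning. To pass from time $t$ to time $t+1$, we leave single walls alone, apply the following rules to the other tiles, and then clean.
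\[
\begin{array}{c|c|c|c}
\text{labels}&\text{entries}&\text{new entries}&\text{new labels}\\ \hline
\R\L& a,\ b&\min(a,b),\ \max(a,b)&\L\R\\
\R\W\L& a>b>c& c,\ b,\ a&\L\W\R\\
\R\W\L& a<b<c& a,\ b,\ c&\L\W\R\\
\R\W\L& a<b>c& a,\ c,\ b&\W\L\R\\
\R\W\L& a>b<c& b,\ a,\ c&\L\R\W
\end{array}
\]
The law of the resulting process is invariant under translation. It is also invariant under the \emph{mirror symmetry} that reverses positions, replaces each entry $a$ with $1-a$, and interchanges $\R$ and $\L$.

\begin{lemma}\label{LemAdmissible}
The labeling of $\omega^t$ is admissible for every $t\geq1$. After time $1$, cleaning only changes factors $\W^2$ and $\W^3$.
\end{lemma}

\begin{proof}
Consider the labeling just before a cleaning, assuming that the previous labeling (if there is one) is admissible. The movers alternate, and every descent lies between an $\R$ and the next $\L$. The entries of two adjacent walls did not move in the last step and were separated by the boundary of a run or tile, so they form an ascent. Hence the only possible descents in a factor $\R\W^p\L$ are at its two ends. The factor $\R v_p\L$ that replaces it is therefore admissible. The second assertion holds because two single-wall tiles are never adjacent.
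\end{proof}

We regard the letters as particles that keep their identities under the rules in the table, although the entries they carry may change. Each cleaning of $\W^2$ or $\W^3$ destroys the two outer walls and creates two movers. No wall is created after time $1$, and a wall moves at most one position per step. An $\R$ moves two positions to the right when it \emph{overtakes} a wall, and otherwise it moves one position to the right. There is an $\R$ among any four consecutive positions. The mirror statements hold for $\L$.

The \emph{phase} $\varphi_t(i)\in\mathbb Z/2\mathbb Z$ of position $i$ at time $t$ is $i+t+1$ if its label is $\L$, and is $i+t$ otherwise. The phase is constant on each interval without walls. A mover changes phase exactly when it overtakes a wall. Under the first three rules in the table, the positions occupied by movers and the phases of those positions do not change.

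Now fix a threshold $\theta\in(0,1)$. Call an entry, or the letter carrying it, \emph{large} if it exceeds $\theta$ and \emph{small} otherwise. Define a walk $h=h_\theta$ on the cuts by $h(0)=0$ and $h(z)-h(z-1)=\pm1$, where the sign is $+$ if and only if $\omega_z$ is large. Let $h^t(z)$ be $h(z)$ minus twice the net number of large entries that have crossed $z$ from left to right by time $t$. The increments of $h^t$ record the large entries of $\omega^t$ in the same way. Let $\chi^t(z)$ be $1$ if $z$ lies between an $\R$ and the next $\L$, and $0$ otherwise. The \emph{height} of $z$ at time $t\geq1$ is
\[H^t(z)=H^t_\theta(z)=h^t(z)+t-1-\chi^t(z).\]
The increment of $H^t$ across a position is given by
\[
\begin{array}{c|ccc}
&\R&\W&\L\\ \hline
\text{large}&0&+1&+2\\
\text{small}&-2&-1&0
\end{array}
\]
Thus the \emph{up-steps} are the large letters $\W$ and $\L$, and the \emph{down-steps} are the small letters $\W$ and $\R$. If the descending run of $\omega$ containing position $z$ has length $r$, then
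\begin{equation}\label{EqInitial}
h(z)-3r\leq H^1(z)\leq h(z).
\end{equation}

\begin{lemma}\label{LemHeight}
For every threshold and every $t\geq1$, the following hold.
\begin{enumerate}[(a)]
\item We have $H^{t+1}(z)\geq H^t(z)$ for all $z$.
\item If a tile at time $t$ has a small $\R$ or a large $\L$, then the inequality in (a) is strict at one of its interior cuts.
\item For every cut $z$, there is a cut $y$ with $|y-z|\leq4t$ such that $H^1(y)\geq H^t(z)$ and such that $H^t\geq H^t(z)$ at all cuts weakly between $y$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
First apply the rules in the table. At the ends of a tile, $h^t$ is unchanged and $\chi^t$ changes from $0$ to $1$, so the height is unchanged. At an interior cut, $h^t$ drops by $0$ or $2$. If this cut ends up between the $\L$ and the $\R$ of the tile, then $\chi^t$ drops from $1$ to $0$, so the height rises by $2$ or $0$. Otherwise no entry crosses the cut, and the height rises by $1$. Cleaning only lowers $\chi$, and it does so only in the interior of the cleaned factor. This proves (a).

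If the $\R$ of a tile is small, then $h^t$ does not drop at the first interior cut. If the $\L$ is large, then $h^t$ does not drop at the last interior cut. This proves (b).

For (c), we claim that no up-step precedes a down-step in the output of a tile or of a cleaned factor. This is clear when the output is increasing. In an output $\W\L\R$, such a down-step would have to be the $\R$, which carries the largest entry. In an output $\L\R\W$, such an up-step would have to be the $\L$, which carries the smallest entry. The claim follows. Consequently, from any cut in the output one can walk to an end of the factor, at distance at most $2$, without losing height. The height of that end was not changed by the operation. Now (c) follows from (a) by induction on $t$.
\end{proof}

Part (c) says that the heights never develop a new peak. The next lemma says that existing peaks spread. The \emph{height of an $\R$} is the height of the cut immediately to its left.

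\begin{lemma}\label{LemSpread}
The height of an $\R$ decreases only when it overtakes a wall, and then by at most $1$. If $y\leq z$ and $\tau\geq z-y+3$, then
\[H^{t+\tau}(z)\geq H^t(y)-8-\#\{\text{walls in }[y-3,z+\tau+1]\text{ at time }t\}.\]
\end{lemma}

\begin{proof}
The new height of an $\R$ is its old height plus the increments of the letters placed to its left in the output of its tile. These are an $\L$, whose increment is nonnegative, and the wall that it overtakes, if any.

For the second assertion, choose an $\R$ at time $t$ whose left cut is in $[y-3,y]$. Its height is at least $H^t(y)-6$. Within $\tau$ steps, its left cut reaches $z$ or $z+1$. Every wall that it overtakes on the way is counted in the displayed inequality. Since increments are at most $2$, the result follows from Lemma \ref{LemHeight}(a).
\end{proof}

\subsection{Persistence of Walls}

Fix constants $\gamma\in(1/2,2/3)$ and $\delta\in(0,1/10)$. Let $N_t$ be the number of walls in $[1,t]$ at time $t$. We say $t$ is \emph{rich} if
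\[\PP(N_t>t^\gamma)\geq t^{-\delta}.\]

\begin{proposition}\label{PropRich}
Let $\kappa>1/(1-\gamma)$. For every sufficiently large $t_0$, the interval $[t_0,t_0^\kappa]$ contains a rich integer.
\end{proposition}

For words $u,u'$ of the same length, let $d(u,u')$ be that length minus the length of a longest common subsequence. This is half of the insertion-deletion distance, so it is a metric, and it is subadditive under concatenation. Write $\varphi_t[I]$ for the word formed by the phases in an interval $I$. The following lemma is the main step of the proof.

\begin{lemma}\label{LemFreeze}
Choose $\epsilon>0$ with $\gamma+2\epsilon<2/3$. There is a constant $c>0$ such that if $t$ is sufficiently large and not rich, then
\[\EE\,d(\varphi_{2t}[I],\varphi_{4t}[I])\leq\ell\,t^{-c},\qquad\text{where }\ell=\lfloor t^{\gamma+2\epsilon}\rfloor\text{ and }I=[1,\ell].\]
\end{lemma}

\begin{proof}
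Put $w=t^{\gamma-1+\epsilon}$, $\theta_\pm=\frac12\pm w$, and $m=\lfloor t^{2/3}\rfloor$. Choose $\alpha$ such that
\[\max\{\gamma/2+\epsilon,\ \gamma-1/3+\epsilon\}<\alpha<1/3.\]
Consider the following events.
\begin{enumerate}[(i)]
\item At time $t$, there are at most $41t^\gamma$ walls in $[-20t,20t]$ and at most $t^\alpha$ walls in $[-4m,4m]$.
\item No descending run of $\omega$ of length greater than $\log t$ meets $[-20t,20t]$.
\item For $\theta=\theta_\pm$ and $|z|\leq20t$, we have $|h_\theta(z)-(1-2\theta)z|\leq\sqrt t\log t$.
\item At most $t^\alpha$ of the entries $\omega_i$ with $|i|\leq m$ lie in $[\theta_-,\theta_+]$.
\item We have $h_{1/2}\leq t^\alpha$ on $[0,\ell]$, and $h_{1/2}(y)\geq7t^\alpha$ for some $y\in[-m,0]$.
\end{enumerate}
Each event fails with probability at most a fixed negative power of $t$. The first half of (i) follows from translation invariance because $t$ is not rich. For the second half, place $\lfloor t/(8m+1)\rfloor$ disjoint translates of $[-4m,4m]$ in $[1,t]$. If $N_t\leq t^\gamma$, then at most $t^{\gamma-\alpha}$ of them contain more than $t^\alpha$ walls. The failure probability is therefore at most $t^{-\delta}+O(t^{\gamma-\alpha-1/3})$. For (ii), use the fact that $r$ given entries are decreasing with probability $1/r!$. For (iii) and (iv), use Hoeffding's and Markov's inequalities, respectively. By Kolmogorov's inequality and the reflection principle, (v) fails with probability $O(\ell t^{-2\alpha}+t^{\alpha-1/3})$.

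Assume (i)--(v). It suffices to prove that $d(\varphi_{2t}[I],\varphi_{4t}[I])=O(t^{\gamma+\epsilon})$. Throughout, $j$ denotes a time in $[2t,4t]$, and $J=[-3,\ell+3]$. Put $B=50wt=50t^{\gamma+\epsilon}$. By (ii), (iii), \eqref{EqInitial}, and Lemma \ref{LemHeight}(a) and (c),
\begin{equation}\label{EqB}
|H^j_{\theta_\pm}(z)|\leq B\qquad\text{for all }z\in J.
\end{equation}

\medskip
\noindent{\bf Step 1:} \emph{At time $j$, every $\W$ or $\L$ in $J$ has entry at most $\theta_+$, and every $\W$ or $\R$ in $J$ has entry greater than $\theta_-$.}

Use the threshold $\theta_+$, and suppose there is an up-step at position $x\in J$. Then $H^j(x-1)<H^j(x)$, so the cut $y$ supplied by Lemma \ref{LemHeight}(c) for $z=x$ satisfies $x\leq y\leq20t$. By (iii),
\[H^j(x)\leq h(y)\leq2\sqrt t\log t.\]
On the other hand, the cut $y_0=-\lfloor t/2\rfloor$ has $H^t(y_0)\geq H^1(y_0)\geq wt-2\sqrt t\log t$. Lemma \ref{LemSpread} with $\tau=t$ gives
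\[H^j(x)\geq wt-2\sqrt t\log t-8-41t^\gamma.\]
This is a contradiction because $wt=t^{\gamma+\epsilon}$ and $\gamma>1/2$. The mirror argument proves the second assertion.

\medskip
\noindent{\bf Step 2:} \emph{For $\theta\in[\theta_-,\theta_+]$, there are no cuts $0\leq z_1<z<z_2\leq\ell$ such that $H^j(z)$ exceeds both $H^j(z_1)$ and $H^j(z_2)$.}

By (iv), we have $|h_\theta-h_{1/2}|\leq2t^\alpha$ on $[-m,m]$. Hence $H^1\leq3t^\alpha$ on $[0,\ell]$, while the cut $y$ in (v) satisfies $H^t(y)\geq5t^\alpha-3\log t$. Lemma \ref{LemSpread} with $\tau=2m$ and the second half of (i) show that
\[H^j\geq4t^\alpha-3\log t-8>3t^\alpha\qquad\text{on }[0,\ell].\]
If $z_1,z,z_2$ existed, then Lemma \ref{LemHeight}(c) would supply a cut between $z_1$ and $z_2$ whose height at time $1$ is at least $H^j(z)$. This is impossible.

\medskip
\noindent{\bf Step 3:} We now attach \emph{flags} to some movers. There are no flags at time $2t$. When a tile $\R\W\L$ contained in $I$ has entries $a,b,c$, we flag its $\R$ if $a<b$, and we flag its $\L$ if $b<c$. A mover keeps its flag until it belongs to a tile that is not contained in $I$, and it loses the flag in that step. Newly created movers have no flags. By Step 1 and the rules in the table, a flagged $\R$ always has entry at most $\theta_+$, and a flagged $\L$ always has entry greater than $\theta_-$. We make the following claim.

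\emph{In a tile $\R\W\L$ contained in $I$, we have $a<b$ if the $\R$ is already flagged, and we have $b<c$ if the $\L$ is already flagged.}

The two assertions are mirror images, so we prove the first. We show by induction on $j$ that for every $\theta\in[\theta_-,\theta_+]$,
\begin{equation}\label{EqFlag}
\text{if a large flagged $\R$ is in position $p$, then }H^j(z)\geq H^j(p)\text{ for all }p\leq z\leq\ell.
\end{equation}
This implies the claim at time $j$. Indeed, if $a>b$, then the threshold $\theta=b$, which is allowed by Step 1, would make the $\R$ large and the wall a down-step.

Assume \eqref{EqFlag} at time $j$, and consider an $\R$ that is large and flagged at time $j+1$. By the claim at time $j$, it comes from a tile in $I$ that is either a tile $\R\L$ in which it was already flagged or a tile $\R\W\L$ with $a<b$. In both cases, it ends in the last position $q$ of the tile and carries the largest entry of the tile. Moreover, $H^{j+1}(q)=H^j(q)$.

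Suppose the tile contained a large $\L$ or a large $\W$ at time $j$. Then $H^j(q)$ exceeds the height of another cut of the tile, so Step 2 gives $H^j(z)\geq H^j(q)$ for $q\leq z\leq\ell$. Otherwise, the tile consisted of a large flagged $\R$ and a small $\L$. Then $H^j(q)=H^j(q-1)$, and the same inequality follows from the induction hypothesis. Lemma \ref{LemHeight}(a) now gives \eqref{EqFlag} at time $j+1$.

\medskip
\noindent{\bf Step 4:} Let $U_j$ be the word formed by the phases of the unflagged movers in $I$ at time $j$. We bound the number of letters that are inserted as $U_{2t}$ evolves into $U_{4t}$.

A tile contained in $I$ causes no insertions. A tile $\R\L$ leaves the word unchanged because its two movers have the same phase. A decreasing tile $\R\W\L$ has no flags by Step 3, so it also leaves the word unchanged. In any other tile $\R\W\L$, each mover that overtakes the wall is flagged afterward, and a mover that does not overtake the wall keeps its phase. Such a tile can only cause deletions.

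Next, consider a tile that meets both $I$ and its complement. If it has no flags and is either a tile $\R\L$ or a decreasing tile $\R\W\L$, then it leaves the word unchanged. Otherwise, call it \emph{exceptional}. An exceptional tile causes at most two insertions. It has an $\R$ with entry at most $\theta_+$ or an $\L$ with entry greater than $\theta_-$: this is true of flagged movers, and in a tile $\R\W\L$ that is not decreasing we have $a<b\leq\theta_+$ or $c>b>\theta_-$ by Step 1. By Lemma \ref{LemHeight}(b), it raises $H_{\theta_+}$ or $H_{\theta_-}$ at one of the six cuts within distance $1$ of $0$ or $\ell$. Thus \eqref{EqB} shows that there are at most $24B$ exceptional tiles during the whole period.

Finally, each letter inserted by cleaning replaces a wall that was in $[-20t,20t]$ at time $t$. The total number of insertions is therefore at most $48B+41t^\gamma$.

At time $4t$, each flagged $\R$ is a down-step of size $2$ for $H_{\theta_+}$, and this function has no up-steps in $I$ by Step 1. By \eqref{EqB}, at most $B$ letters $\R$ are flagged. Similarly, at most $B$ letters $\L$ are flagged. Hence $U_{4t}$ has length at least $\ell-2B-41t^\gamma$. Removing its inserted letters leaves a common subsequence of $\varphi_{2t}[I]$ and $\varphi_{4t}[I]$ of length at least $\ell-50B-82t^\gamma$, as desired.
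\end{proof}

\begin{proof}[Proof of Proposition \ref{PropRich}]
Suppose no integer in $[t_0,t_0^\kappa]$ is rich. Let $M$ be the largest number of the form $2^kt_0$ that is at most $t_0^\kappa$, and let $K=[1,M]$. All asymptotics below are as $t_0\to\infty$.

Apply Lemma \ref{LemFreeze} with $t=t_0,2t_0,\ldots,M/4$. For each $t$, divide $K$ into intervals of length $\ell$ and one shorter interval. Translation changes all phases by the same constant, so the lemma applies to each interval of length $\ell$. Subadditivity and the triangle inequality give
\begin{equation}\label{EqFrozen}
\EE\,d(\varphi_{2t_0}[K],\varphi_M[K])=O(Mt_0^{-c}+M^{2/3})=o(M).
\end{equation}

We now show that these two words are far apart. Choose $\eta>0$ with $1+\eta<\kappa(1-\gamma)$, and let $\lambda=2\lceil t_0^{1+\eta}\rceil$. Then $\lambda M^\gamma=o(M)$. Call an interval of length $\lambda$ \emph{balanced} if each phase occurs in it at least $\lambda/3$ times at time $2t_0$.

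By translation invariance, each phase occurs $\lambda/2$ times in expectation. The label of a position at time $2t_0$ is determined by the entries of $\omega$ within distance $O(t_0)$, unless a monotone run of length $t_0$ occurs there. Indeed, the labels at time $1$ are determined by the nearby monotone runs, and each later step has bounded range. The exceptional event has superpolynomially small probability, so the number of occurrences of a phase has variance $O(\lambda t_0)=o(\lambda^2)$. Consequently, with probability $1-o(1)$, the interval $K$ contains $(1-o(1))M/\lambda$ disjoint balanced intervals.

Since $M$ is not rich, with probability $1-o(1)$ the word $\varphi_M[K]$ consists of at most $2M^\gamma+1$ constant blocks. A common subsequence of the two words then uses both phases in at most $2M^\gamma$ of the balanced intervals. It omits at least $\lambda/3$ letters from each of the others. The distance between the words is therefore at least $(1/3-o(1))M$ with probability $1-o(1)$, which contradicts \eqref{EqFrozen}.
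\end{proof}

\subsection{Upper Bound}

It remains to convert walls into savings. The next lemma deals with all entries that are not very close to the maximum or the minimum.

\begin{lemma}\label{LemZeroOne}
Fix a threshold and a finite sequence of distinct numbers. Suppose that whenever a cut has $i\geq1$ large entries to its left and $k\geq1$ small entries to its right, we have $i+k\leq M$. After $M$ iterations of $\Pop$, all large entries lie to the right of all small entries.
\end{lemma}

\begin{proof}
Consider the pairs $(i,k)$ such that the $i^\text{th}$ large entry from the left lies to the left of the $k^\text{th}$ small entry from the right. These pairs form a Young diagram on which $i+k\leq M$. Applying $\Pop$ cannot add pairs to the diagram. A corner of the diagram corresponds to a large entry followed immediately by a small one. This is a descent, so $\Pop$ removes every corner. Thus the maximum of $i+k$ decreases in each step until the diagram is empty.
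\end{proof}

In particular, $n$ iterations always suffice to sort a sequence of length $n$.

\begin{proposition}\label{PropGain}
There is an absolute constant $c_1>0$ such that if $t$ is sufficiently large and rich and $n=20t$, then $n-\mathcal D_n^{\Pop}\geq c_1t^{\gamma-2\delta}$.
\end{proposition}

\begin{proof}
Put $G=t^\gamma/7$. For $x\in\mathbb Z$, consider the first $\R$ weakly to the right of $x$ at time $1$, and let $G^+(x)$ be the number of walls that it overtakes by time $t$. Define $G^-(x)$ in the same way using the first $\L$ weakly to the left of $x$. We first show that
\begin{equation}\label{EqOvertake}
\PP(G^+(x)\geq G)\geq t^{-\delta}/13.
\end{equation}

Suppose $N_t>t^\gamma$, and select $k=\lceil t^\gamma\rceil$ walls that lie in $[1,t]$ at time $t$. Consider a selected wall that starts at $o$ at time $1$ and is at $y$ at time $t$. It contributes to $G^+(x)$ when $y-t+2\leq x\leq o-4$, and it contributes to $G^-(x)$ when $o+4\leq x\leq y+t-2$. It therefore contributes to at least $2t-10$ of the $6t+2$ numbers $G^\pm(x)$ with $-t\leq x\leq2t$. Each of these numbers receives at most $k$ contributions from the selected walls, so at least $t/2$ of them are at least $k/7$. Taking expectations and using translation invariance and mirror symmetry proves \eqref{EqOvertake}.

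Let $\pi=\omega_1\cdots\omega_n$, which has the relative order of a uniformly random element of $S_n$. Use the threshold $\theta=1-G/(4n)$. Let $E$ be the event that the first $\lfloor t+G\rfloor$ entries of $\Pop^t(\pi)$ are small. We claim that
\begin{equation}\label{EqE}
\PP(E)\geq t^{-\delta}/14.
\end{equation}
Put $x=\lfloor t^{1/16}\rfloor$ and $u=\lfloor t^{1/8}\rfloor$. With probability $1-O(t^{-1/5})$, the entries $\omega_1,\ldots,\omega_u$ are small, at most $z/100$ of $\omega_1,\ldots,\omega_z$ are large for every $z\geq1$, and no descending run longer than $\log t$ meets $[0,n]$. Assume these three conditions, and assume $G^+(x)\geq G$. By \eqref{EqOvertake}, it suffices to deduce $E$.

Follow the $\R$ that defines $G^+(x)$, and let $z_j$ be the cut immediately to its left at time $j$. Its entry at time $1$ is small. We show that its tile never contains a large entry. Otherwise, consider the first time $j$ at which it does. The large entry is an up-step at a position $y\in\{z_j+2,z_j+3\}$, and $H^j(y)\geq H^j(z_j)-1$. The cut $z_i$ is always a tile boundary, and the leftmost large entry to the right of it cannot move left. Hence $y>u$.

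Our $\R$ has overtaken at most $z_j/2$ walls, so \eqref{EqInitial} and Lemma \ref{LemSpread} give
\[H^j(y)\geq-z_j/2-x-O(\log t).\]
Lemma \ref{LemHeight}(c) supplies a cut $y'\geq y$ such that
\[H^j(y)\leq h(y')\leq-0.98y'\leq-0.98z_j.\]
These inequalities are incompatible because $z_j\geq u-2$.

We next transfer this information to the finite sequence. For $1\leq j\leq t$, the sequences $\Pop^j(\pi)$ and $\omega^j$ agree in the positions from $z_j$ to $n-\log t-2j$. This holds for $j=1$ because the descending runs are short. It persists because $z_j$ is a descent in neither sequence, because $z_{j+1}\geq z_j+1$, and because descending runs have length at most $3$ after the first step. The entries of $\Pop(\pi)$ to the left of $z_1$ are small, and every entry that later joins them comes from the tile of our $\R$. Since $z_t\geq z_1+t-1+G\geq t+G$, the event $E$ occurs. This proves \eqref{EqE}.

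Let $E'$ be the mirror image of $E$, which says that the last $\lfloor t+G\rfloor$ entries of $\Pop^t(\pi)$ are at least $1-\theta$. Unless $\pi$ has a descending run longer than $\log t$, the event $E$ is determined by the first half of $\pi$, and $E'$ is determined by the second half. The exception has superpolynomially small probability, so $\PP(E\cap E')\geq t^{-2\delta}/200$.

By Hoeffding's inequalities, the following statements also fail only with superpolynomially small probability. At least $G/8$ entries of $\pi$ exceed $\theta$, and at least $G/8$ are less than $1-\theta$. For all $k$ and $z$, the number of the $k$ largest entries of $\pi$ that lie to the left of $z$ differs from $kz/n$ by at most $\sqrt n\log n$. Assume these statements, together with $E$ and $E'$. We bound the time needed for the $k$ largest entries to occupy the last $k$ positions.

If $k\leq G/8$, then at time $t$ these entries lie beyond position $\lfloor t+G\rfloor$. By Lemma \ref{LemZeroOne}, the total time is at most
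\[t+(k+n-t-G+1)\leq n-7G/8+1.\]
The case $k\geq n-G/8$ is the mirror image. For the remaining $k$, we apply Lemma \ref{LemZeroOne} at time $0$ and obtain the bound
\[\max\{k,n-k\}+2\sqrt n\log n+1\leq n-G/9,\]
since $\gamma>1/2$. Thus $\pi$ is sorted within $n-G/9$ iterations with probability at least $t^{-2\delta}/201$. As it is always sorted within $n$ iterations, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Choose $\gamma$ and $\delta$ so that $\gamma-2\delta>2/3-\varepsilon$. Since $\gamma<2/3$, we can choose $\kappa$ with $1/(1-\gamma)<\kappa<3$. For large $N$, Proposition \ref{PropRich} provides a rich integer $t\in[N,N^\kappa]$. Then $n=20t$ lies in $[N,N^3]$, and Proposition \ref{PropGain} gives $n-\mathcal D_n^{\Pop}\geq c_1t^{\gamma-2\delta}\geq n^{2/3-\varepsilon}$.
\end{proof}

\section{Fertility Monotonicity}

In this section, a \emph{tree} is a binary plane tree with vertex set $[n]$, and a \emph{subtree} consists of a vertex and all of its descendants. A tree is \emph{decreasing} if every child is smaller than its parent. The in-order reading $\mathcal I$ is a bijection from decreasing trees to $S_n$. If $\mathcal P$ denotes the postorder reading, then the recursion for $s$ says that $s=\mathcal P\circ\mathcal I^{-1}$. Thus $s^{-1}(\pi)$ is in bijection with the set of decreasing trees whose postorder is $\pi$.

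A vertex has one of four \emph{types}, according to whether it has no children, only a left child, only a right child, or two children. The \emph{weight} of a type is $1$ minus its number of children. A \emph{type function} assigns a type to each element of $[n]$, and the weight of a subset of $[n]$ is the sum of the weights of its elements. For an entry $v$ of $\pi\in S_n$, let $B_\pi(v)$ be the longest factor of $\pi$ that ends at $v$ and has no entry larger than $v$. We say a type function is \emph{valid for $\pi$} if $[n]$ has weight $1$ and every $B_\pi(v)$ has positive weight.

\begin{lemma}\label{LemTypes}
Recording the type of each vertex is a bijection from the decreasing trees with postorder $\pi$ to the type functions that are valid for $\pi$. In any such tree, each $B_\pi(v)$ is a disjoint union of subtrees.
\end{lemma}

\begin{proof}
Let $T$ be a decreasing tree with postorder $\pi$. The subtree of a vertex $u$ is a factor of $\pi$ that ends at $u$ and has no entry larger than $u$. It is therefore contained in $B_\pi(v)$ whenever $u\in B_\pi(v)$. This proves the second assertion. Every subtree has weight $1$, so the type function of $T$ is valid.

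Conversely, take a valid type function. Every nonempty prefix of $\pi$ is the concatenation of the factors $B_\pi(v)$ as $v$ ranges over the right-to-left maxima of that prefix, so it has positive weight. Read $\pi$ from left to right, maintaining a list of trees. Each entry takes its prescribed children from the end of the list and is then appended to the list. The length of the list is the weight of the prefix read so far, so this procedure succeeds. It produces the unique tree with postorder $\pi$ and the given types. In that tree, the subtree of $v$ is the shortest factor ending at $v$ that has positive weight. It is contained in $B_\pi(v)$, so the tree is decreasing.
\end{proof}

\begin{proposition}\label{PropInjection}
Let $\sigma\in S_n$ and $T=\mathcal I^{-1}(\sigma)$. Let $T'$ be obtained from $T$ by interchanging the left and right subtrees at any set of vertices, and let $\pi=\mathcal P(T')$. Every type function that is valid for $\sigma$ is valid for $\pi$. The converse holds if and only if $\sigma=123\cdots n$.
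\end{proposition}

\begin{proof}
The factor $B_\sigma(v)$ consists of $v$ and its left subtree in $T$. Hence the subtree of $v$ in $T$ is the disjoint union of the sets $B_\sigma(u)$, where $u$ ranges over $v$, its right child, the right child of that vertex, and so on. A type function that is valid for $\sigma$ therefore gives positive weight to every subtree of $T$. The trees $T$ and $T'$ have the same subtrees as sets, and Lemma \ref{LemTypes} shows that each $B_\pi(v)$ is a disjoint union of these sets. This proves the first assertion.

If $\sigma=123\cdots n$, then $T$ is a path and $\pi=\sigma$. Otherwise, some vertex $v$ of $T$ has a right child. The type function of $T'$ is valid for $\pi$ and gives every subtree weight $1$. It gives $B_\sigma(v)$ weight $0$, because this set is the subtree of $v$ with the subtree of its right child removed. Thus it is not valid for $\sigma$.
\end{proof}

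\begin{proof}[Proof of Theorem \ref{Thm2}]
By Lemma \ref{LemTypes}, Proposition \ref{PropInjection} gives an injection $s^{-1}(\sigma)\to s^{-1}(\pi)$ that is surjective if and only if $\sigma$ is the identity. It sends a preimage of $\sigma$ to the unique preimage of $\pi$ in which every entry has the same type. Taking $T'=T$ gives $\pi=s(\sigma)$, which proves the theorem for $s$.

Now let $T'$ be the mirror image of $T$. Then $\mathcal I(T')=\rev(\sigma)$, so $\pi=\revstack(\sigma)$. Since $\revstack^{-1}(\tau)=\rev(s^{-1}(\tau))$ for every $\tau$, conjugating the injection by $\rev$ proves the theorem for $\revstack$.
\end{proof}

\begin{remark}
The descents of a permutation correspond to the vertices of its tree that have right children. Our injection therefore preserves the number of descents, so both fertility inequalities hold coefficientwise for descent polynomials. \hspace*{\fill}$\lozenge$
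\end{remark}

\section{Future Directions}

\subsection{Average Depth}
Our argument shows that walls cannot be scarce throughout a long range of times. It does not exclude a sudden drop in their density followed by a long period without change. This is why Theorem \ref{Thm1} is restricted to a sequence of values of $n$. We expect that the restriction is unnecessary.

\begin{conjecture}
For every $\varepsilon>0$, we have $\mathcal D_n^{\Pop}\leq n-n^{2/3-\varepsilon}$ for all sufficiently large $n$.
\end{conjecture}

We do not claim that the exponent $2/3$ is optimal. It comes from a comparison in Lemma \ref{LemFreeze}. When the wall density is $\rho$, about $t\rho$ flagged movers can pass a given cut in time $t$, while the peaks of the height function are about $\rho^{-2}$ apart. A better estimate for the number of flagged movers that actually pass a peak should improve the exponent.

\subsection{Fertility Monotonicity}
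The injection in Theorem \ref{Thm2} does not obviously extend to preimages under higher iterates. It would be interesting to determine the positive integers $k$ for which $|s^{-k}(\sigma)|\leq|s^{-k}(s(\sigma))|$ holds for every permutation $\sigma$.

\begin{thebibliography}{99}

\bibitem{Asinowski}
A. Asinowski, C. Banderier, and B. Hackl, Flip-sort and combinatorial aspects of pop-stack sorting. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 22}:2 (2021), \#4.

\bibitem{Avis}
D. Avis and M. Newborn, On pop-stacks in series. \emph{Util. Math.}, {\bf 19} (1981), 129--140.

\bibitem{Belitsky}
V. Belitsky and P. A. Ferrari, Ballistic annihilation and deterministic surface growth. \emph{J. Stat. Phys.}, {\bf 80} (1995), 517--543.

\bibitem{Bona}
M. B\'ona, Combinatorics of Permutations. CRC Press, 2012.

\bibitem{Defant}
C. Defant, Fertility monotonicity and average complexity of the stack-sorting map. arXiv:2003.05935.

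\bibitem{Dukes}
M. Dukes, Revstack sort, zigzag patterns, descent polynomials of $t$-revstack sortable permutations, and Steingr\'imsson's sorting conjecture. \emph{Electron. J. Combin.}, {\bf 21} (2014).

\bibitem{Knuth1}
D. E. Knuth, The Art of Computer Programming, volume 1, Fundamental Algorithms. Addison-Wesley, 1973.

\bibitem{Knuth3}
D. E. Knuth, The Art of Computer Programming, volume 3, Sorting and Searching, second edition. Addison-Wesley, 1998.

\bibitem{Lichev}
L. Lichev, Lower bound on the running time of Pop-Stack Sorting on a random permutation. arXiv:2212.09316.

\bibitem{Ungar}
P. Ungar, $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\bibitem{West}
J. West, Permutations with forbidden subsequences and stack-sortable permutations. Ph.D. Thesis, MIT, 1990.

\bibitem{Zhang}
J. Zhang, Asymptotics of the average stack-sorting depth. arXiv:2606.24110.

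\end{thebibliography}
\end{document}
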